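\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Digit sums against multiplicative functions\\ and applications to Smith numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s(n)$ be the sum of the digits of $n$ in a fixed base. We prove an asymptotic formula for sums of the form
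\[
\sum_{\substack{n\le N\\ s(n)=h(n)+k}} f(n),
\]
uniformly over all multiplicative functions $f$ with $|f|\le1$, all integer-valued additive functions $h$ and all integers $k$. The error term is best possible up to a factor $(\log\log N)^2$. We use the formula to solve the counting problem for Smith numbers, the composite integers whose decimal digit sum equals the total digit sum of their prime factors. The number of Smith numbers up to $N$ is
\[
\frac{N}{\sqrt{33\pi\log_{10}N}}+O_\eps\Big(\frac{N}{(\log N)^{1-\eps}}\Big).
\]
We also show that infinitely many Smith numbers are products of two distinct primes.
\end{abstract}

\section{Introduction}

Fix an integer $q\ge2$. For an integer $n\ge 0$, let $s(n)$ be the sum of the digits of $n$ in base $q$, and note that $s(n)\equiv n\pmod{q-1}$. A uniformly chosen digit has mean and variance
\[
\mu=\frac{q-1}{2},\qquad \sigma^2=\frac{q^2-1}{12}.
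\]
We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$. The letter $p$ always stands for a prime. Throughout, $N$ is a sufficiently large integer, and
\[
L=\log_qN,\qquad \E_{n\le N}F(n)=\frac1N\sum_{n=1}^NF(n).
\]
Implied constants may depend on $q$, and on $\eps$ where it occurs.

\begin{definition}
The Gaussian density with mean $m$ and variance $v$ is denoted by
\[
g(t,m,v)=\frac{1}{\sqrt{2\pi v}}\,e^{-(t-m)^2/(2v)}.
\]
We abbreviate $g_N(t)=g(t,\mu L,\sigma^2L)$ and put
\begin{equation}\label{eq:psi}
\psi(\eta)=\int_\R g_N(t)e(\eta t)\,dt=e(\mu\eta L)\exp(-2\pi^2\sigma^2\eta^2L).
\end{equation}
\end{definition}

It is classical that the proportion of $n\le N$ with $s(n)=k$ is close to $g_N(k)$. We are interested in what happens when the target $k$ is allowed to depend on the prime factorization of $n$. Recall that $f\colon\N\to\C$ is \emph{multiplicative} if $f(1)=1$ and $f(mn)=f(m)f(n)$ for coprime $m,n$. Similarly, $h\colon\N\to\Z$ is \emph{additive} if $h(mn)=h(m)+h(n)$ for coprime $m,n$. Our main theorem says that, apart from its residue modulo $q-1$, the digit sum behaves like a Gaussian variable that is independent of all such functions.

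\begin{theorem}\label{thm:main}
There is a constant $C=C(q)>0$ such that, with $\eta_0=C\sqrt{(\log L)/L}$, the following statements hold uniformly over all multiplicative functions $f$ with $|f|\le1$.
\begin{enumerate}
\item If $\theta\in\R$ has distance at least $\eta_0$ from every multiple of $\frac1{q-1}$, then
\begin{equation}\label{eq:minor}
\E_{n\le N}f(n)e(\theta s(n))\ll\frac{\log L}{L}.
\end{equation}
\item If $\theta=\frac a{q-1}+\eta$ with $a\in\Z$ and $|\eta|\le\eta_0$, then
\begin{equation}\label{eq:major}
\E_{n\le N}f(n)e(\theta s(n))=\psi(\eta)\,\E_{n\le N}f(n)e\Big(\frac{an}{q-1}\Big)+O\Big(|\eta|\log L+\frac{\log L}{L}\Big).
\end{equation}
\item Uniformly over all additive functions $h\colon\N\to\Z$ and all $k\in\Z$,
\begin{multline}\label{eq:local}
\E_{n\le N}f(n)1_{s(n)=h(n)+k}\\
=(q-1)\E_{n\le N}f(n)1_{n\equiv h(n)+k\ (\mathrm{mod}\ q-1)}\,g_N(h(n)+k)+O\Big(\frac{(\log L)^2}{L}\Big).
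\end{multline}
\end{enumerate}
\end{theorem}

Two special cases show what \eqref{eq:local} contains. With $h=0$, it evaluates the sum of an arbitrary bounded multiplicative function over the integers with a prescribed, typical digit sum. With $f=1$, it gives
\[
|\{n\le N:s(n)=h(n)+k\}|\ll\frac{N}{\sqrt{\log N}}
\]
for every additive function $h\colon\N\to\Z$, with a constant that does not depend on $h$ or $k$.

The bounds in \eqref{eq:minor} and \eqref{eq:local} cannot be replaced by $o(1/L)$. To see this, let $f$ vanish at all prime powers except the primes in $(N/2,N]$. At these primes take $f(p)=e(-\theta s(p))$ for \eqref{eq:minor}, and take $f(p)=1$, $h(p)=s(p)$, $k=0$ for \eqref{eq:local}.

The closest earlier results concern part 1 for a fixed $\theta\notin\frac1{q-1}\Z$. In that case, the bound $o(1)$ is an analogue of Daboussi's theorem that goes back to Indlekofer and K\'atai \cite{IK01}. Dartyge and Tenenbaum \cite{DT05} made it effective, with a doubly logarithmic saving. Much stronger bounds hold for sums over primes, by the work of Mauduit and Rivat \cite{MR10}, and Drmota, Mauduit and Rivat \cite{DMR09} proved the corresponding local limit theorem. For the arithmetic of integers with a prescribed digit sum, see \cite{MS97,FM05}.

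\subsection*{Applications to counting Smith numbers}

For $n=p_1\cdots p_r$, with the primes listed according to multiplicity, put
\[
S(n)=s(p_1)+\dots+s(p_r).
\]
A composite integer $n$ is a \emph{Smith number} if $S(n)=s(n)$ in base $10$. The first few are $4,22,27,58,85$. These numbers were introduced by Wilansky \cite{Wil82}, who asked whether there are infinitely many. McDaniel \cite{McD87a} proved that there are, and a further infinite family was given by Costello and Lewis \cite{CL02}. Their history is told in \cite{Dud94} and \cite[Problem B49]{Guy04}.

The question of how often Smith numbers occur was raised in \cite{McD87b}, and as far as we know even the order of magnitude of their counting function has remained unknown. The infinite families just mentioned are special constructions. In the other direction, the theorem of Dartyge and Tenenbaum and dominated convergence imply that Smith numbers have density zero, although we have not seen this recorded. The next theorem answers the question.

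\begin{theorem}\label{thm:smith}
For every $\eps>0$, the number of Smith numbers not exceeding $N$ is
\[
\frac{N}{\sqrt{33\pi\log_{10}N}}+O\Big(\frac{N}{(\log N)^{1-\eps}}\Big).
\]
\end{theorem}

The constant has a simple meaning. In base $10$, both $s(n)$ and $S(n)$ are approximately Gaussian with mean $\frac92\log_{10}N$ and variance $\frac{33}{4}\log_{10}N$. The main term corresponds to the density at $0$ of the difference of two independent variables of this kind. In fact, we prove a local limit theorem for the difference in every base.

\begin{theorem}\label{thm:llt}
Uniformly over $k\in\Z$,
\[
\E_{n\le N}1_{s(n)-S(n)=k}=g(k,0,2\sigma^2L)+O(L^{-5/8}).
\]
For $q=10$, the error term is $O(L^{-1+\eps})$ for every $\eps>0$.
\end{theorem}

\subsection*{Applications to Smith numbers with two prime factors}

The proof of Theorem~\ref{thm:main} works on certain thin product sets as well as on the whole interval. This gives Smith numbers with as few prime factors as the definition permits.

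\begin{theorem}\label{thm:semi}
The number of Smith numbers $n\le N$ that are products of two distinct primes is
\[
\gg\frac{N\log\log N}{(\log N)^{3/2}}.
\]
\end{theorem}

We do not know whether there are infinitely many pairs of consecutive Smith numbers, such as $728$ and $729$. The method used here does not reach that question.

\subsection*{Structure of the paper}

Sections \ref{sec:minor}, \ref{sec:major} and \ref{sec:local} contain the proofs of the three parts of Theorem~\ref{thm:main}, in order. They use no prime number theory beyond Mertens' estimates and an upper bound sieve. Their common tool is Lemma~\ref{lem:dilates}, an orthogonality statement for dilates of step functions on the circle.

In Section~\ref{sec:smith} we prove a central limit theorem for $S(n)$ and deduce Theorems \ref{thm:smith} and \ref{thm:llt}. Here we quote one theorem from \cite{DMR09} and one from \cite{GK19}. Theorem~\ref{thm:semi} is proved in Section~\ref{sec:semi}.

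\section{Proof of formula \eqref{eq:minor}}\label{sec:minor}

We begin by cutting $\{1,\dots,N\}$ into product sets, on which a multiplicative function becomes a bilinear weight. This reduction follows K\'atai \cite{Kat86} and Bourgain, Sarnak and Ziegler \cite{BSZ13}. We then confine the problem to a window of digits by van der Corput's inequality and a carry estimate, as in \cite{MR10}. We place the window far from both ends of the expansion. A function of such a window is a function on the circle sampled along a fine grid, and its dilates by different primes can be separated by Parseval's identity alone.

For the rest of the paper, set
\[
\ell=\lfloor L/7\rfloor,\qquad y=L^{20},\qquad z=q^\ell/2 .
\]
Since $N$ is large, we have $q<y<z$.

\begin{definition}
Let $y\le P\le z$. A \emph{block of scale $P$} is a subset of $\{1,\dots,N\}$ of the form
\[
\cB=\{pm:p\in\cP,\ m\in\cM\},
\]
where $\cP$ is a set of primes in $(P,2P]$, and $\cM\subseteq\{1,\dots,\lfloor N/P\rfloor\}$ contains no multiple of a prime in $\cP$.
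\end{definition}

Each element of a block has exactly one representation $pm$ of this form, and $f(pm)=f(p)f(m)$ when $f$ is multiplicative. Write $M=\lfloor N/P\rfloor$. For any function $H$ and any coefficients with $|a_p|,|b_m|\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\Big|\sum_{p\in\cP}\sum_{m\in\cM}a_pb_mH(pm)\Big|^2\le M^2\sum_{p,p'\in\cP}\big|\E_{m\le M}H(pm)\overline{H(p'm)}\big|.
\end{equation}

\begin{lemma}\label{lem:blocks}
There are $O(L^2)$ pairwise disjoint blocks $\cB_j$, of scales $P_j$, whose union omits only $O(N(\log L)/L)$ elements of $\{1,\dots,N\}$, and which satisfy
\begin{equation}\label{eq:mass}
\sum_j|\cB_j|\sqrt{\log P_j}\ll N\sqrt{\log L}.
\end{equation}
\end{lemma}

\begin{proof}
We use the following standard sieve bound (see \cite[Theorem 2.2]{HR74}). If $y\le t\le X$, then
\begin{equation}\label{eq:sieve}
|\{m\le X: m\text{ has no prime factor in }(y,t]\}|\ll X\frac{\log y}{\log t}.
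\end{equation}
Let $P_0=y$ and $P_{j+1}=\min\{(1+1/L)P_j,z\}$, stopping when $z$ is reached. This takes $O(L^2)$ steps. Let $\cP_j$ be the set of primes in $(P_j,P_{j+1}]$, and let $\cM_j$ be the set of $m\le N/P_{j+1}$ with no prime factor in $(y,P_{j+1}]$. The resulting blocks $\cB_j$ are disjoint, since $j$ is determined by the least prime factor exceeding $y$.

An integer $n\le N$ lies in one of these blocks unless one of the following holds:
\begin{itemize}
\item $n$ has no prime factor in $(y,z]$;
\item $n$ is divisible by $pp'$ for some primes $p,p'$, possibly equal, in the same $\cP_j$;
\item $n>N/(1+1/L)$.
\end{itemize}
By \eqref{eq:sieve}, the first case covers $O(N(\log L)/L)$ integers. We have $\sum_{p\in\cP_j}1/p\le2/L$, so the second case covers at most $(2N/L)\sum_{p\le z}1/p\ll N(\log L)/L$ integers. The third covers $O(N/L)$.

Finally, \eqref{eq:sieve} gives $|\cM_j|\ll (N/p)\log y/\log p$ for each $p\in\cP_j$. Hence the left side of \eqref{eq:mass} is
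\[
\ll N\log y\sum_{p>y}\frac{1}{p\sqrt{\log p}}\ll N\sqrt{\log y}\ll N\sqrt{\log L}.\qedhere
\]
\end{proof}

We call $G\colon\R\to\C$ a \emph{$Q$-step function} if it has period $1$ and is constant on each interval $[i/Q,(i+1)/Q)$ with $i\in\Z$.

\begin{lemma}\label{lem:dilates}
Let $Q\ge2$, $T$ and $M$ be positive integers, let $P\ge2$, and let $\cP$ be a set of primes in $(P,2P]$. For each $p\in\cP$, let $G_p$ be a $Q$-step function with $|G_p|\le2$. Then
\[
\sum_{p,p'\in\cP}\Big|\E_{m\le M}G_p\Big(\frac{pm}{T}\Big)\overline{G_{p'}\Big(\frac{p'm}{T}\Big)}\Big|
\ll\Big(\sum_{p\in\cP}\Big|\int_0^1G_p\Big|\Big)^2+P\log Q+P^2\Big(\frac{PQ}{T}+\frac TM\Big).
\]
\end{lemma}

\begin{proof}
The function $t\mapsto G_p(pt)\overline{G_{p'}(p't)}$ has period $1$, and $[0,1)$ splits into at most $4PQ$ intervals on which it is constant. Let $I(p,p')$ be its integral over $[0,1)$. Its average over the points $i/T$ with $0\le i<T$ is $I(p,p')+O(PQ/T)$. Its average over the points $m/T$ with $m\le M$ differs from this by $O(T/M)$. So it suffices to bound $\sum_{p,p'}|I(p,p')|$.

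The terms with $p=p'$ contribute $O(P)$. If $p\ne p'$, then the only frequencies shared by the two dilates are the multiples of $pp'$. Therefore
\[
I(p,p')=\sum_{j\in\Z}\widehat{G_p}(jp')\overline{\widehat{G_{p'}}(jp)}.
\]
The terms with $j=0$ account for the first term in the lemma. By the inequality $2|ab|\le|a|^2+|b|^2$ and symmetry, the other terms contribute at most
\[
\sum_{p\in\cP}\sum_{v\ne0}|\widehat{G_p}(v)|^2\,|\{p'\in\cP:p'\mid v\}|\ll\sum_{p\in\cP}\sum_{v\ne0}|\widehat{G_p}(v)|^2\log|v|.
\]
In the inner sum, the range $|v|\le Q^3$ gives $O(\log Q)$ by Parseval's identity. The range $|v|>Q^3$ gives $O(1)$, because $G_p$ has variation $O(Q)$ and so $\widehat{G_p}(v)\ll Q/|v|$.
\end{proof}

In the remainder of this section, let
\[
F(n)=e(\theta s(n)),\qquad \tau=\|(q-1)\theta\|,\qquad Q=q^{3\ell}.
\]
For $u\ge0$, define the autocorrelation
\[
\kappa(u)=\frac1Q\sum_{0\le n<Q}F\big((n+u)\bmod Q\big)\overline{F(n)}.
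\]

\begin{lemma}\label{lem:auto}
There is a constant $c=c(q)>0$ such that, for every prime $p\nmid q$,
\[
q^{-\ell}\sum_{0\le r<q^\ell}|\kappa(pr)|^2\ll\exp(-c\tau^2L).
\]
\end{lemma}

\begin{proof}
We first recall Gelfond's argument \cite{Gel68} for bounding $V(\alpha)=\sum_{0\le n<q^\ell}F(n)e(-n\alpha)$. Put
\begin{equation}\label{eq:xi}
\xi(t)=\frac1q\sum_{d=0}^{q-1}e(dt).
\end{equation}
Then $|\xi(t)|\le\exp(-c_1\|t\|^2)$ for some $c_1=c_1(q)>0$, and $V(\alpha)=q^\ell\prod_{0\le i<\ell}\xi(\theta-q^i\alpha)$. Since
\[
q(\theta-q^i\alpha)-(\theta-q^{i+1}\alpha)=(q-1)\theta,
\]
one of any two consecutive arguments of $\xi$ has distance at least $\tau/(q+1)$ from $\Z$. It follows that
\begin{equation}\label{eq:gelfond}
\sup_\alpha|V(\alpha)|^2\ll q^{2\ell}\exp(-c\tau^2L).
\end{equation}

For $v\in\Z$, let $R(v)=q^{-\ell}\sum F(n+v)\overline{F(n)}$, where the sum is over those $n$ for which both $n$ and $n+v$ lie in $[0,q^\ell)$. The Fourier coefficients of $|V|^2$ are the numbers $q^\ell R(v)$, so
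\begin{equation}\label{eq:R}
\sum_v|R(v)|^2=q^{-2\ell}\int_0^1|V|^4\le q^{-\ell}\sup_\alpha|V(\alpha)|^2.
\end{equation}

Now write $u=u_0+q^\ell u_1$ and $n=n_0+q^\ell n_1$ with $0\le u_0,n_0<q^\ell$. Let $\delta\in\{0,1\}$ be the carry in the addition $n_0+u_0$. The summand in $\kappa(u)$ equals $F(n_0+u_0-\delta q^\ell)\overline{F(n_0)}$ times a factor of modulus one that depends only on $n_1$, $u_1$ and $\delta$. Summing separately over the two values of $\delta$ gives
\[
|\kappa(u)|\le|R(u_0)|+|R(u_0-q^\ell)|.
\]
As $r$ runs over $[0,q^\ell)$, the residue of $pr$ modulo $q^\ell$ takes each value once. Thus the average in the lemma is at most $2q^{-\ell}\sum_v|R(v)|^2$, and the claim follows from \eqref{eq:R} and \eqref{eq:gelfond}.
\end{proof}

We now fix the constant $C$ of Theorem~\ref{thm:main}, large enough that
\begin{equation}\label{eq:C}
cC^2\ge12\qquad\text{and}\qquad2\pi^2\sigma^2C^2\ge3.
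\end{equation}

\begin{proposition}\label{prop:minor}
Let $\cB$ be a block, and let $f$ and $\theta$ be as in part 1 of Theorem~\ref{thm:main}. Then
\[
\sum_{n\in\cB}f(n)e(\theta s(n))\ll NL^{-3}.
\]
\end{proposition}

\begin{proof}
For $p,p'\in\cP$, let $H(m)=F(pm)\overline{F(p'm)}$ and $\Gamma(p,p')=\E_{m\le M}H(m)$. Note that $M\ge q^{6\ell}$. Shifting $m$ by at most $q^{3\ell}$ therefore changes the average of a bounded function over $m\le M$ by $O(q^{-3\ell})$. We average over the shifts $rq^{2\ell}$ with $0\le r<q^\ell$, apply the Cauchy--Schwarz inequality in $m$, and expand the square. This gives van der Corput's inequality in the form
\begin{equation}\label{eq:vdc}
|\Gamma(p,p')|^2\ll q^{-\ell}\sum_{0\le r<q^\ell}\big|\E_{m\le M}H(m+rq^{2\ell})\overline{H(m)}\big|+q^{-3\ell}.
\end{equation}

Let $T=q^{5\ell}$, and define the $Q$-step functions
\[
\Phi(t)=F(\lfloor Q\{t\}\rfloor),\qquad \Psi_u(t)=\Phi(t+u/Q)\overline{\Phi(t)},
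\]
where $\{t\}$ is the fractional part of $t$ and $u\ge0$ is an integer. Then $\int_0^1\Psi_u=\kappa(u)$. Also, $\Phi(n/T)$ is the contribution to $F(n)$ of the digits in positions $2\ell,\dots,5\ell-1$.

Suppose that $u<q^{2\ell}$ and $(n\bmod T)<T-q^{4\ell}$. Adding $uq^{2\ell}$ to $n$ then changes no digit outside these positions, so
\[
F(n+uq^{2\ell})\overline{F(n)}=\Psi_u(n/T).
\]
We apply this with $n=pm$ and $u=pr<q^{2\ell}$, and likewise for $p'$. Since $p$ and $p'$ are coprime to $T$, the condition on $n$ fails for a proportion $O(q^{-\ell}+T/M)=O(q^{-\ell})$ of the integers $m\le M$. Hence
\[
\E_{m\le M}H(m+rq^{2\ell})\overline{H(m)}=\E_{m\le M}\Psi_{pr}\Big(\frac{pm}T\Big)\overline{\Psi_{p'r}\Big(\frac{p'm}T\Big)}+O(q^{-\ell}).
\]

Insert this into \eqref{eq:vdc} and sum over $p$ and $p'$. For each $r$, apply Lemma~\ref{lem:dilates} with $G_p=\Psi_{pr}$. Both $PQ/T$ and $T/M$ are at most $q^{-\ell}$, so we obtain
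\begin{align*}
\sum_{p,p'\in\cP}|\Gamma(p,p')|^2
&\ll P\sum_{p\in\cP}q^{-\ell}\sum_{0\le r<q^\ell}|\kappa(pr)|^2+PL+P^2q^{-\ell}\\
&\ll P^2\big(\exp(-c\tau^2L)+L/P+q^{-\ell}\big)\ll P^2L^{-12}.
\end{align*}
Here we used Lemma~\ref{lem:auto}, the bounds $\tau\ge\eta_0$ and $P\ge L^{20}$, and \eqref{eq:C}. By the Cauchy--Schwarz inequality, $\sum_{p,p'}|\Gamma(p,p')|\ll P^2L^{-6}$. The proposition now follows from \eqref{eq:cs}.
\end{proof}

\begin{proof}[Proof of formula \eqref{eq:minor}]
Sum Proposition~\ref{prop:minor} over the $O(L^2)$ blocks of Lemma~\ref{lem:blocks}, and bound the contribution of the omitted integers trivially.
\end{proof}

\section{Proof of formula \eqref{eq:major}}\label{sec:major}

When $\eta$ is small, a few digits at either end of the expansion have little effect on $e(\eta s(n))$. We discard them, a device familiar from the work of Bassily and K\'atai \cite{BK95}, and apply Lemma~\ref{lem:dilates} to the remaining digits. The number of discarded digits is adapted to the scale of the block. By \eqref{eq:mass}, most integers lie in blocks of small scale, where the loss is small.

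\begin{proposition}\label{prop:major}
Let $\cB$ be a block of scale $P$, and let $f$ and $\theta=\frac{a}{q-1}+\eta$ be as in part 2 of Theorem~\ref{thm:main}. Then
\[
\sum_{n\in\cB}f(n)e(\theta s(n))=\psi(\eta)\sum_{n\in\cB}f(n)e\Big(\frac{an}{q-1}\Big)+O\big(|\eta||\cB|\sqrt{\log P\log L}+NL^{-3}\big).
\]
\end{proposition}

\begin{proof}
Put
\[
\Lambda=\lfloor L\rfloor,\qquad K=\lceil2\log_qP\rceil,\qquad T=q^{\Lambda-K},\qquad Q=q^{\Lambda-2K}.
\]
Then $K\le2\ell$, so $\Lambda-2K\ge3\ell$. The digits of an integer $n\le N$ occupy positions $0,\dots,\Lambda$. Let $s^*(n)$ be the sum of the digits in positions $K,\dots,\Lambda-K-1$. The $Q$-step function $\Phi(t)=e\big(\eta s(\lfloor Q\{t\}\rfloor)\big)$ satisfies
\[
\Phi(n/T)=e(\eta s^*(n)),\qquad\int_0^1\Phi=\xi(\eta)^{\Lambda-2K},
\]
with $\xi$ as in \eqref{eq:xi}.

The difference $s(n)-s^*(n)$ is a sum of $2K+1$ digits. These are independent and uniformly distributed when $n$ is chosen uniformly from $[0,q^{\Lambda+1})$. By Hoeffding's inequality, all but $O(NL^{-3})$ integers $n\le N$ satisfy
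\[
|s(n)-s^*(n)-(2K+1)\mu|\le3q\sqrt{K\log L}.
\]
For these $n$, and with $\omega=e((2K+1)\mu\eta)$, we have
\begin{equation}\label{eq:drop}
e(\eta s(n))=\omega\,\Phi(n/T)+O\big(|\eta|\sqrt{K\log L}\big).
\end{equation}

Next, write $\xi(\eta)=e(\mu\eta)\rho(\eta)$. The function $\rho$ is real and even. For small $\eta$ it satisfies $0<\rho(\eta)\le1$ and $\log\rho(\eta)=-2\pi^2\sigma^2\eta^2+O(\eta^4)$. Therefore
\[
\omega\int_0^1\Phi=e((\Lambda+1)\mu\eta)\rho(\eta)^{\Lambda-2K}=\psi(\eta)+O(|\eta|+\eta^2K+\eta^4L).
\]
Because $|\eta|\le\eta_0$ and $K\le L$, this error is $O(|\eta|\sqrt{K\log L})$. Let $G=\Phi-\int_0^1\Phi$. Together with \eqref{eq:drop}, we have shown that
\begin{equation}\label{eq:pointwise}
e(\eta s(n))=\psi(\eta)+\omega\,G(n/T)+O\big(|\eta|\sqrt{\log P\log L}\big)
\end{equation}
for all but $O(NL^{-3})$ integers $n\le N$.

Since $s(n)\equiv n\pmod{q-1}$, we have $e(\theta s(n))=e\big(\frac{an}{q-1}\big)e(\eta s(n))$. In view of \eqref{eq:pointwise}, it remains to show that
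\begin{equation}\label{eq:remain}
\sum_{n\in\cB}f(n)e\Big(\frac{an}{q-1}\Big)G(n/T)\ll NL^{-3}.
\end{equation}
Write $n=pm$ and separate the residue classes of $p$ modulo $q-1$. The left side becomes a sum of at most $q-1$ bilinear forms of the type in \eqref{eq:cs}. Apply Lemma~\ref{lem:dilates} with $G_p=G$ for all $p$. The function $G$ has mean zero, and both $PQ/T$ and $T/M$ are $O(Pq^{-K})=O(1/P)$. So each bilinear form is
\[
\ll M\sqrt{PL}\ll N\sqrt{L/P}\ll NL^{-9},
\]
which proves \eqref{eq:remain}.
\end{proof}

\begin{proof}[Proof of formula \eqref{eq:major}]
Sum Proposition~\ref{prop:major} over the blocks of Lemma~\ref{lem:blocks}. By \eqref{eq:mass}, the errors add up to $O(|\eta|N\log L+N/L)$. The omitted integers contribute $O(N(\log L)/L)$ to each side.
\end{proof}

\section{Proof of formula \eqref{eq:local}}\label{sec:local}

The last part of Theorem~\ref{thm:main} comes from the first two by Fourier inversion. We carry this out on a single block, since that version is needed again in Section~\ref{sec:semi}.

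\begin{proposition}\label{prop:local}
Let $\cB$ be a block of scale $P$, and let $f,h,k$ be as in part 3 of Theorem~\ref{thm:main}. Then
\begin{multline*}
\sum_{n\in\cB}f(n)1_{s(n)=h(n)+k}=(q-1)\sum_{n\in\cB}f(n)1_{n\equiv h(n)+k\ (\mathrm{mod}\ q-1)}\,g_N(h(n)+k)\\
+O\Big(|\cB|\frac{(\log L)^{3/2}\sqrt{\log P}}{L}+NL^{-3}\Big).
\end{multline*}
\end{proposition}

\begin{proof}
For each $\theta$, the function $f_\theta(n)=f(n)e(-\theta h(n))$ is multiplicative and bounded by $1$. The left side equals
\[
\int_{\R/\Z}e(-\theta k)\sum_{n\in\cB}f_\theta(n)e(\theta s(n))\,d\theta.
\]
Use Proposition~\ref{prop:major} on the $q-1$ arcs of radius $\eta_0$ around the multiples of $\frac1{q-1}$, and Proposition~\ref{prop:minor} elsewhere. Since $\int_{-\eta_0}^{\eta_0}|\eta|\,d\eta\ll(\log L)/L$, the total error has the stated size. The main term is
\[
\sum_{n\in\cB}f(n)\sum_{a=0}^{q-2}e\Big(\frac{a(n-h(n)-k)}{q-1}\Big)\int_{-\eta_0}^{\eta_0}\psi(\eta)e(-\eta(h(n)+k))\,d\eta.
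\]
The sum over $a$ is $q-1$ times the indicator of the congruence. By \eqref{eq:C}, extending the integral to $\R$ changes it by $O(L^{-3})$. By \eqref{eq:psi}, the extended integral is $g_N(h(n)+k)$.
\end{proof}

\begin{proof}[Proof of formula \eqref{eq:local}]
Sum Proposition~\ref{prop:local} over the blocks of Lemma~\ref{lem:blocks}. By \eqref{eq:mass}, the errors add up to $O(N(\log L)^2/L)$. The omitted integers contribute $O(N(\log L)/L)$.
\end{proof}

\section{Proof of Theorems \ref{thm:smith} and \ref{thm:llt}}\label{sec:smith}

We apply \eqref{eq:local} with $h=S$. On its right side, $S(n)$ is tested against a smooth function that varies on the scale $\sqrt L$. So we need a central limit theorem for $S(n)$, but not a local one. We obtain it by replacing the prime factors of $n$ one at a time, in the manner of Lindeberg's proof of the classical central limit theorem. The congruence in \eqref{eq:local} is handled separately.

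Our input on the digits of primes is the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{DMR09}}]\label{thm:dmr}
Let $\eps>0$ and $\lambda=\log_qt$. As $t\to\infty$, uniformly over integers $k\ge0$ coprime to $q-1$,
\[
|\{p\le t:s(p)=k\}|=\frac{q-1}{\varphi(q-1)}\,\pi(t)\Big(g(k,\mu\lambda,\sigma^2\lambda)+O(\lambda^{-1+\eps})\Big).
\]
\end{theorem}

For $\eta\in\R$, put
\[
w=w(\eta)=\frac{2\pi i\mu\eta+2\pi^2\sigma^2\eta^2}{\log q},
\]
so that $N^{-w}=\overline{\psi(\eta)}$. If $|\eta|\le1$, then $|w|\ll|\eta|$. Since $\operatorname{Re}w\ge0$, we then have
\begin{equation}\label{eq:lip}
|n^{-w}-t^{-w}|\ll|\eta|\log(t/n)\qquad(1\le n\le t).
\end{equation}

\begin{lemma}\label{lem:primes}
Let $\eps>0$. Uniformly for $|\eta|\le1$, $t\ge2$ and $b\in\Z$,
\[
\sum_{\substack{p\le t\\ p\equiv b\ (\mathrm{mod}\ q-1)}}\big(e(-\eta s(p))-p^{-w}\big)\ll|\eta|\,\pi(t)(\log t)^\eps.
\]
\end{lemma}

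\begin{proof}
Each term is $O(|\eta|\log p)$. We may therefore assume that $t$ is large, that $b$ is coprime to $q-1$, and that $\eps<1/2$. By \eqref{eq:lip} and the estimate $\sum_{p\le t}\log(t/p)\ll\pi(t)$, we may also replace $p^{-w}$ by $t^{-w}$.

Let $\lambda=\log_qt$, and define
\[
U(v)=e(-\eta v)-\exp(-2\pi^2\sigma^2\eta^2\lambda),\qquad\gamma(v)=g(v,0,\sigma^2\lambda).
\]
Then $e(-\eta s(p))-t^{-w}=e(-\mu\eta\lambda)U(s(p)-\mu\lambda)$. Using $1-e^{-x}\le\sqrt x$ for $x\ge0$, we see that
\[
|U(v)|\ll|\eta|(|v|+\sqrt\lambda),\qquad|U'(v)|\ll|\eta|,\qquad\int_\R\gamma U=0.
\]

By Hoeffding's inequality, only $O(t\lambda^{-2})$ integers $n\le t$ satisfy $|s(n)-\mu\lambda|>\lambda^{1/2+\eps}$. The primes among them contribute $O(|\eta|t/\lambda)=O(|\eta|\pi(t))$ to the sum of $U(s(p)-\mu\lambda)$. By Theorem~\ref{thm:dmr}, the other primes in the class $b$ contribute
\[
\frac{q-1}{\varphi(q-1)}\,\pi(t)\sum_{\substack{k\equiv b\ (\mathrm{mod}\ q-1)\\|k-\mu\lambda|\le\lambda^{1/2+\eps}}}(\gamma U)(k-\mu\lambda)+O\big(|\eta|\pi(t)\lambda^{3\eps}\big).
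\]
Removing the restriction on the size of $k$ changes the last sum by $O(|\eta|)$. The completed sum differs from $\frac1{q-1}\int_\R\gamma U=0$ by at most $\int_\R|(\gamma U)'|\ll|\eta|$. This proves the lemma with $3\eps$ in place of $\eps$, which is enough.
\end{proof}

For $n=p_1\cdots p_r$, write $\Omega(n)=r$ and $A(n)=p_1+\dots+p_r$. Since $S(n)\equiv A(n)\pmod{q-1}$, the congruence in \eqref{eq:local} with $h=S$ is detected by
\[
W_k(n)=1_{n-A(n)\equiv k\ (\mathrm{mod}\ q-1)}.
\]

\begin{proposition}\label{prop:clt}
Let $\eps>0$. Uniformly for $\eta\in\R$ and $k\in\Z$,
\[
\E_{n\le N}W_k(n)e(-\eta S(n))=\overline{\psi(\eta)}\,\E_{n\le N}W_k(n)+O(|\eta|L^\eps).
\]
\end{proposition}

\begin{proof}
The claim is trivial for $|\eta|>1$, so let $|\eta|\le1$. The functions $F_1(n)=e(-\eta S(n))$ and $F_2(n)=n^{-w}$ are completely multiplicative and bounded by $1$. If $n=p_1\cdots p_r$ with $p_1\le\dots\le p_r$, then
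\[
F_1(n)-F_2(n)=\sum_{i=1}^rF_1(p_1\cdots p_{i-1})\big(F_1(p_i)-F_2(p_i)\big)F_2(p_{i+1}\cdots p_r).
\]
Let $P^+(u)$ and $P^-(u)$ be the largest and smallest prime factors of $u$, with $P^+(1)=1$ and $P^-(1)=\infty$. Put $t(u,v)=\min\{P^-(v),N/(uv)\}$. Summing the identity above against $W_k$ gives
\[
\sum_{n\le N}W_k(n)\big(F_1(n)-F_2(n)\big)=\sum_{u,v}F_1(u)F_2(v)\sum_{P^+(u)\le p\le t(u,v)}W_k(upv)\big(F_1(p)-F_2(p)\big),
\]
where we may restrict to pairs with $uv\le N$ and $P^+(u)\le P^-(v)$.

For fixed $u$ and $v$, the weight $W_k(upv)$ depends only on $p$ modulo $q-1$. By Lemma~\ref{lem:primes}, applied at both endpoints, the inner sum is $O(|\eta|L^\eps\pi(t(u,v)))$. Moreover, $\sum_{u,v}\pi(t(u,v))$ is at most the number of triples $(u,p,v)$ with $upv\le N$ and $P^+(u)\le P^-(v)$. Such a triple is determined by $n=upv$, the prime $p\mid n$ and the number $\Omega(u)<\Omega(n)$. The number of triples is therefore at most
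\[
\sum_{n\le N}\Omega(n)^2\ll N(\log L)^2.
\]
After adjusting $\eps$, we conclude that
\[
\E_{n\le N}W_k(n)F_1(n)=\E_{n\le N}W_k(n)n^{-w}+O(|\eta|L^\eps).
\]
By \eqref{eq:lip}, replacing $n^{-w}$ by $N^{-w}=\overline{\psi(\eta)}$ on the right costs $O(|\eta|)$.
\end{proof}

To find the mean of $W_k$, we use the following consequence of the Landau--Selberg--Delange method.

\begin{theorem}[{special case of \cite[Theorem 1]{GK19}}]\label{thm:lsd}
Let $f$ be a fixed multiplicative function with $|f|\le1$. Suppose that $\sum_{p\le t}f(p)\log p=\alpha t+O(t/(\log t)^2)$ for $t\ge2$, where $\alpha\in\C$. Then, for $t\ge2$,
\[
\sum_{n\le t}f(n)\ll_f t(\log t)^{\operatorname{Re}\alpha-1}+\frac{t}{\log t}.
\]
\end{theorem}

\begin{lemma}\label{lem:cong}
Let $\beta=1/2$ if $q=10$, and $\beta=\sqrt3/2$ otherwise. Then
\[
(q-1)\E_{n\le N}W_k(n)=1+O(L^{\beta-1}).
\]
\end{lemma}

\begin{proof}
By orthogonality, it suffices to show that
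\begin{equation}\label{eq:cong}
\E_{n\le N}e\Big(\frac{a(A(n)-n)}{d}\Big)\ll L^{\beta-1}
\end{equation}
whenever $d>1$ divides $q-1$ and $(a,d)=1$.

Write $n=uv$, where every prime factor of $u$ divides $d$ and $(v,d)=1$. For fixed $u$, the function $v\mapsto e(-auv/d)$ on the reduced residues modulo $d$ is a linear combination of Dirichlet characters, with coefficients of modulus at most $1$. So the sum over $v$ is bounded by
\[
\sum_{\chi\ (\mathrm{mod}\ d)}\Big|\sum_{v\le N/u}\chi(v)e\Big(\frac{aA(v)}d\Big)\Big|.
\]
Each inner summand is a multiplicative function of $v$. By the prime number theorem in arithmetic progressions, it satisfies the hypothesis of Theorem~\ref{thm:lsd} with
\[
\alpha=\frac1{\varphi(d)}\sum_{b\ (\mathrm{mod}\ d)}\chi(b)e(ab/d).
\]

We claim that $\operatorname{Re}\alpha\le\beta$. If $d=2$, then $\alpha=-1$. If $d\in\{3,4,6\}$, then $\operatorname{Re}\alpha$ is $0$ or $\cos(2\pi a/d)$, and so is at most $1/2$. In the remaining cases we use the bound $|\alpha|\le\sqrt d/\varphi(d)$ for Gauss sums. Such a $d$ is divisible by $8$, $9$, $12$ or a prime $p\ge5$, and hence
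\[
\frac{\varphi(d)^2}{d}=\prod_{p^j\|d}p^{j-2}(p-1)^2\ge\frac43.
\]
Thus $|\alpha|\le\sqrt3/2$. For $q=10$ only $d=3$ and $d=9$ occur, and $\sqrt9/\varphi(9)=1/2$. This proves the claim.

The sum over $v$ is therefore $O((N/u)L^{\beta-1})$ when $u\le\sqrt N$. For larger $u$ it is at most $N/u\le N^{3/4}u^{-1/2}$. The series $\sum u^{-1/2}$, taken over integers composed of primes dividing $d$, converges. This gives \eqref{eq:cong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
By \eqref{eq:local} with $f=1$ and $h=S$, and by Fourier inversion in \eqref{eq:psi},
\[
\E_{n\le N}1_{s(n)-S(n)=k}=(q-1)\int_\R\psi(\eta)e(-\eta k)\,\E_{n\le N}W_k(n)e(-\eta S(n))\,d\eta+O\Big(\frac{(\log L)^2}{L}\Big).
\]
We insert Proposition~\ref{prop:clt} and use
\[
\int_\R|\eta||\psi(\eta)|\,d\eta\ll\frac1L,\qquad\int_\R|\psi(\eta)|^2e(-\eta k)\,d\eta=g(k,0,2\sigma^2L)\ll L^{-1/2}.
\]
Together with Lemma~\ref{lem:cong}, this gives
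\[
\E_{n\le N}1_{s(n)-S(n)=k}=g(k,0,2\sigma^2L)+O\big(L^{-1+\eps}+L^{\beta-3/2}\big).
\]
We always have $\beta-3/2<-5/8$, and $\beta-3/2=-1$ when $q=10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smith}]
Take $q=10$ and $k=0$ in Theorem~\ref{thm:llt}. Here $\sigma^2=33/4$, so $g(0,0,2\sigma^2L)=(33\pi L)^{-1/2}$. The solutions of $s(n)=S(n)$ are the Smith numbers and the primes, and there are $O(N/\log N)$ primes up to $N$.
\end{proof}

\section{Proof of Theorem \ref{thm:semi}}\label{sec:semi}

Let $q=10$. We apply Proposition~\ref{prop:local} to blocks in which both factors are prime. The residue classes are chosen so that the congruence in that proposition holds automatically.

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Let $P$ be a power of $2$ with $y\le P\le\exp(\sqrt L)$. Let $\cP$ be the set of primes $p\in(P,2P]$ with $p\equiv2\pmod9$. Let $\cM$ be the set of primes $m$ such that
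\[
\sqrt N<m\le\frac N{2P},\qquad m\equiv2\pmod9,\qquad|s(m)-\mu L|\le\sqrt L.
\]
These sets define a block $\cB$ of scale $P$, consisting of products of two distinct primes.

By the prime number theorem in arithmetic progressions, $|\cP|\gg P/\log P$. To count $\cM$, apply Theorem~\ref{thm:dmr} with $t=N/(2P)$, for which $\log_{10}t=L+O(\sqrt L)$. There are $\gg\sqrt L$ integers $k\equiv2\pmod9$ with $|k-\mu L|\le\sqrt L$, and each is the digit sum of $\gg\pi(t)/\sqrt L$ primes up to $t$. Hence $|\cM|\gg N/(PL)$, and
\begin{equation}\label{eq:size}
|\cB|\gg\frac{N}{L\log P}\ge NL^{-3/2}.
\end{equation}

Every $n=pm\in\cB$ satisfies $n\equiv4\equiv S(n)\pmod9$. Also $s(p)\ll\log P\le\sqrt L$, so $S(n)=\mu L+O(\sqrt L)$ and $g_N(S(n))\gg L^{-1/2}$. Now use Proposition~\ref{prop:local} with $f=1$, $h=S$ and $k=0$. Its main term is $\gg|\cB|L^{-1/2}$. Its error term is
\[
O\big(|\cB|(\log L)^{3/2}L^{-3/4}+NL^{-3}\big),
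\]
which is of smaller order by \eqref{eq:size}. So $\cB$ contains $\gg NL^{-3/2}/\log P$ Smith numbers.

The blocks belonging to different values $P=2^j$ are disjoint, because $P$ is determined by the smaller prime factor. The exponent $j$ runs over the integers between $20\log L/\log2$ and $\sqrt L/\log2$, and $\sum1/j\gg\log L$ over this range. Summing over $j$, we find $\gg NL^{-3/2}\log L$ Smith numbers of the required form.
\end{proof}

\begin{thebibliography}{McD87b}

\bibitem[BK95]{BK95}
N.~L. Bassily and I.~K\'atai, Distribution of the values of $q$-additive functions on polynomial sequences, \emph{Acta Math. Hungar.} \textbf{68} (1995), 353--361.

\bibitem[BSZ13]{BSZ13}
J.~Bourgain, P.~Sarnak, and T.~Ziegler, Disjointness of Moebius from horocycle flows, in \emph{From Fourier analysis and number theory to Radon transforms and geometry}, Dev. Math. \textbf{28}, Springer, 2013, 67--83.

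\bibitem[CL02]{CL02}
P.~Costello and K.~Lewis, Lots of Smiths, \emph{Math. Mag.} \textbf{75} (2002), 223--226.

\bibitem[DT05]{DT05}
C.~Dartyge and G.~Tenenbaum, Sommes des chiffres de multiples d'entiers, \emph{Ann. Inst. Fourier (Grenoble)} \textbf{55} (2005), 2423--2474.

\bibitem[DMR09]{DMR09}
M.~Drmota, C.~Mauduit, and J.~Rivat, Primes with an average sum of digits, \emph{Compos. Math.} \textbf{145} (2009), 271--292.

\bibitem[Dud94]{Dud94}
U.~Dudley, Smith numbers, \emph{Math. Mag.} \textbf{67} (1994), 62--65.

\bibitem[FM05]{FM05}
E.~Fouvry and C.~Mauduit, Sur les entiers dont la somme des chiffres est moyenne, \emph{J. Number Theory} \textbf{114} (2005), 135--152.

\bibitem[Gel68]{Gel68}
A.~O. Gelfond, Sur les nombres qui ont des propri\'et\'es additives et multiplicatives donn\'ees, \emph{Acta Arith.} \textbf{13} (1968), 259--265.

\bibitem[GK19]{GK19}
A.~Granville and D.~Koukoulopoulos, Beyond the LSD method for the partial sums of multiplicative functions, \emph{Ramanujan J.} \textbf{49} (2019), 287--319.

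\bibitem[Guy04]{Guy04}
R.~K. Guy, \emph{Unsolved problems in number theory}, third edition, Springer, 2004.

\bibitem[HR74]{HR74}
H.~Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.

\bibitem[IK01]{IK01}
K.-H. Indlekofer and I.~K\'atai, Investigations in the theory of $q$-additive and $q$-multiplicative functions.~I, \emph{Acta Math. Hungar.} \textbf{91} (2001), 53--78.

\bibitem[K\'at86]{Kat86}
I.~K\'atai, A remark on a theorem of H.~Daboussi, \emph{Acta Math. Hungar.} \textbf{47} (1986), 223--225.

\bibitem[MR10]{MR10}
C.~Mauduit and J.~Rivat, Sur un probl\`eme de Gelfond: la somme des chiffres des nombres premiers, \emph{Ann. of Math. (2)} \textbf{171} (2010), 1591--1646.

\bibitem[MS97]{MS97}
C.~Mauduit and A.~S\'ark\"ozy, On the arithmetic structure of the integers whose sum of digits is fixed, \emph{Acta Arith.} \textbf{81} (1997), 145--173.

\bibitem[McD87a]{McD87a}
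W.~L. McDaniel, The existence of infinitely many $k$-Smith numbers, \emph{Fibonacci Quart.} \textbf{25} (1987), 76--80.

\bibitem[McD87b]{McD87b}
W.~L. McDaniel, Powerful $k$-Smith numbers, \emph{Fibonacci Quart.} \textbf{25} (1987), 225--228.

\bibitem[Wil82]{Wil82}
A.~Wilansky, Smith numbers, \emph{Two-Year College Math. J.} \textbf{13} (1982), 21.

\end{thebibliography}

\end{document}
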